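\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Div}{\mathrm{div}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb R}
\newcommand{\ga}{\mathfrak a}
\newcommand{\GA}{\mathfrak A}
\newcommand{\KK}{\mathfrak K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Regularity and Uniqueness of Minimal Super-Ricci Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Flaim, Hupp and Sturm proposed to define Ricci flows synthetically, as super-Ricci flows whose Gaussian curvature functional is non-positive. We prove a regularity theorem for this notion which requires no curvature bound.

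On a closed manifold of any dimension, let the metric and the weight be H\"older continuous, with an arbitrary exponent in space and an exponent above $1/2$ in time. We show that such a flow is a minimal super-Ricci flow if and only if the weight is constant in space and the metric is a smooth Ricci flow for a compatible smooth structure.

In particular, minimal super-Ricci flows in this class are determined by their initial metric.
\end{abstract}

\tableofcontents

\section{Introduction}

The super-Ricci flow inequality $\Ric+\frac12\partial_tg\ge0$ can be expressed without differentiating the metric: by contraction of transport distances \cite{MT}, by dynamic convexity of the entropy \cite{Stu}, or by gradient estimates for the heat flow \cite{HN,KS,Bam}. It is harder to say, in the same language, when equality holds. Conditions to this effect are given in \cite{HN} on path space, in \cite{ELS} by reversing the transport estimates asymptotically, and in \cite{Lak} by a saturation condition on metric and measure.

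Flaim, Hupp and Sturm \cite{FHS} ask for the sign of just one number at each time. For a family of metric measure spaces they consider
\[
\GA_s(t)=(12\pi s)^{-n/2}\iint e^{-\frac{d_{t+s}^2(x,y)}{12s}}\,dm_t(y)\,dm_t(x),\qquad
\KK_t=\liminf_{s\searrow0}\frac{\GA_0(t)-\GA_s(t)}{s},
\]
and call a super-Ricci flow \emph{minimal} if $\KK_t\le0$ for all $t$. Suppose the flow is smooth and $m_t$ has density $\rho=e^f$ with respect to the Riemannian volume $v_t$. Then their computation \cite[\S5.1]{FHS} can be written as
\begin{equation}\label{eq:smooth}
\KK_t=\int_M\big(\rho^2\,\tr\,\cS+|\nabla\rho|^2\big)\,dv_t,\qquad \cS:=\Ric-\Hess f+\tfrac12\partial_tg .
\end{equation}
So a \emph{smooth} minimal super-Ricci flow is a Ricci flow. They also test the definition on explicit singular spaces.

A synthetic definition is meant for flows that are not known to be smooth, and the basic question is whether it then has spurious solutions. We answer this question for H\"older continuous flows on closed manifolds. Their time slices need not have any curvature bound, nor even a curvature measure.
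\begin{itemize}
\item Every minimal super-Ricci flow in this class is a smooth Ricci flow with spatially constant weight (Theorem \ref{thm:main}). It is determined by its initial metric (Corollary \ref{cor:unique}), and almost minimal flows converge to Ricci flows (Corollary \ref{cor:stable}).
\item For every super-Ricci flow in this class, $\cS$ exists as a non-negative matrix of measures (Theorem \ref{thm:defect}). Moreover \eqref{eq:smooth} survives, at almost every time, as a lower bound for $\KK_t$ with the same constants (Theorem \ref{thm:lower}).
\item Neither half of the definition may be imposed for almost every time only (Section \ref{sec:examples}).
\end{itemize}
To our knowledge this is the first regularity theorem for minimal super-Ricci flows. It does not cover singular metric measure spaces, nor metrics that are merely continuous. We use H\"older continuity above all to keep our coordinates non-degenerate.

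The main difficulty is that a distance is an infimum over curves. A thin channel along which the metric is short is almost invisible to integral norms, yet it enlarges all nearby balls and so works in favour of minimality. We rule this out by using that $\GA_s(t)$ is formed with the \emph{later} distance $d_{t+s}$. In coordinates that solve the heat equation, the inverse metric of a super-Ricci flow is a subsolution. Hence $g_{t+s}$ dominates a metric that is regular at the scale $\sqrt s$, and for that metric we estimate the double integral by averaging over the geodesic flow. A second, cruder estimate holds at every time, and prevents $\cS$ from hiding in a null set of times.

Several ingredients are borrowed. The choice of coordinates is a form of DeTurck's trick \cite{DeT}, applied to rough initial metrics in \cite{SimM,KL,BG}. The removal of the Hessian from Bochner's inequality follows Bakry and Savar\'e \cite{Sav}. Averaging Jacobi fields against the Liouville measure goes back to Green \cite{Gre}. In the static case, synthetic and distributional lower Ricci bounds for rough metrics are compared in \cite{MR}, and small ball volumes are compared with distributional scalar curvature for $C^1$ metrics in \cite{WW}.

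\section{H\"older flows and the curvature functional}

\subsection{The setting}
Let $M$ be a closed connected smooth $n$-manifold and $I$ an open interval. For $t\in I$ let $g_t$ be a continuous Riemannian metric, with distance $d_t$ and volume $v_t$. Let $m_t=\rho_tv_t$, where $\rho_t=e^{f_t}$.

\paragraph{Assumption:} There is $\alpha\in(0,\frac12)$ such that, in a fixed finite atlas and on every compact subinterval of $I$,
\begin{equation}\label{eq:holder}
|g_t(x)-g_\tau(y)|+|f_t(x)-f_\tau(y)|\le C\big(|x-y|^\alpha+|t-\tau|^{\frac12+\alpha}\big).
\end{equation}

We then speak of a \emph{H\"older flow}. The threshold $\frac12$ in time is the one in Assumption B of \cite{FHS}. Constants $C,c>0$ may depend on $\alpha$, on the constant in \eqref{eq:holder}, and on upper and lower bounds for $g$ and $\rho$.

On space-time, $C^\alpha$, $C^{1+\alpha}$ and $C^{2+\alpha}$ denote the parabolic H\"older spaces. Thus $u\in C^{1+\alpha}$ means that $du\in C^\alpha$ and that $u$ is $\frac{1+\alpha}2$-H\"older in time. The Laplacian $\Delta_t$ is defined by $\int\phi\,\Delta_tu\,dm_t=-\int\langle\nabla u,\nabla\phi\rangle\,dm_t$.

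\begin{proposition}\label{prop:heat}
Let $[t_0,t_1]\subset I$, $u_0\in C^{1,\alpha}(M)$ and $F\in C^\alpha(M\times[t_0,t_1])$. There is a unique $u\in C^{1+\alpha}(M\times[t_0,t_1])$ with $\partial_tu\in L^2$ such that
\[
\partial_tu-\Delta_tu=F,\qquad u(\cdot,t_0)=u_0 .
\]
Both norms of $u$ are bounded in terms of the norms of the data. If the flows and the data converge uniformly, with uniform H\"older constants, then $u$ and $du$ converge uniformly.
\end{proposition}

The proof is in Appendix \ref{app:heat}. We write $u_t=P_{t,t_0}u_0$ when $F=0$. Approximating by smooth flows, we see that the $P_{t,\tau}$ extend to Markov operators on $C(M)$ and that Duhamel's formula holds.

\begin{definition}\label{def:srf}
A H\"older flow is a \emph{super-Ricci flow} if for all $\tau\le t$ in $I$ and all $u\in C^{1,\alpha}(M)$,
\begin{equation}\label{eq:grad}
|\nabla P_{t,\tau}u|_t^2\le P_{t,\tau}\big(|\nabla u|_\tau^2\big).
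\end{equation}
It is \emph{minimal} if in addition $\KK_t\le0$ for all $t\in I$.
\end{definition}

Here $\GA_0(t)=\int\rho_t\,dm_t$, and $\GA_s(t)=\int\ga_s(t,x)\,dm_t(x)$ with
\[
\ga_s(t,x):=(12\pi s)^{-n/2}\int_Me^{-\frac{d_{t+s}^2(x,y)}{12s}}\,dm_t(y).
\]
In \cite{FHS}, super-Ricci flows are defined by dynamic convexity of the entropy at almost every time. This is equivalent to \eqref{eq:grad} for smooth flows \cite{Stu}, and for the log-Lipschitz flows of metric measure spaces treated in \cite{KS}. For flows that are not absolutely continuous in time an integrated condition such as \eqref{eq:grad} is needed, see Example \ref{ex:cantor}.

\subsection{Minimality and the Ricci flow}

\begin{theorem}\label{thm:main}
For a H\"older flow the following are equivalent:
\begin{enumerate}
\item[(i)] It is a minimal super-Ricci flow.
\item[(ii)] Each $\rho_t$ is constant. There is a smooth structure on $M$, independent of $t$ and $C^{1,\alpha}$-compatible with the given one, for which $g$ is smooth on $M\times I$ and $\partial_tg=-2\Ric$.
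\end{enumerate}
\end{theorem}

The change of smooth structure cannot be avoided, because (i) is invariant under pull-back by $C^{1,\alpha}$ diffeomorphisms.

\begin{corollary}\label{cor:unique}
Let two H\"older flows on $M\times(0,T)$ be minimal super-Ricci flows. If their metrics converge uniformly to the same continuous metric $g_0$ as $t\searrow0$, then their metrics agree for all $t$. In particular, if $g_0$ is smooth, they agree with the classical Ricci flow as long as the latter exists.
\end{corollary}

\begin{corollary}\label{cor:stable}
Let $(g^j,\rho^j)$ be smooth super-Ricci flows which converge uniformly to a H\"older flow, with uniform constants in \eqref{eq:holder}. If $\int_I\KK_t^j\,dt\to0$, then the limit satisfies (ii).
\end{corollary}

These three statements are proved in Section \ref{sec:minimal}.

\section{The defect of a super-Ricci flow}

\subsection{Caloric charts}
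We work on a short interval $J=[t_0,t_1]\subset I$, and $B_R$ denotes the ball about $0$ in $\R^n$. Choose finitely many smooth maps $u_0:M\to\R^n$, each of which restricts to a chart onto $B_8$, such that the preimages of $B_1$ in these charts cover $M$. Let $\{\chi\}$ be a subordinate smooth partition of unity. We omit the index of the chart.

Put $u_t=P_{t,t_0}u_0$. By Proposition \ref{prop:heat}, $u_t$ is $C^1$-close to $u_0$ if $|J|$ is small, and the required smallness is locally uniform in $t_0$. Hence $z=u_t(x)$ is a $C^{1,\alpha}$ chart whose image contains $B_7$, and in it $\chi$ is supported in $B_{3/2}$. We call it a \emph{caloric chart}. In this chart let
\[
G^{ij}=\langle\nabla u^i,\nabla u^j\rangle,\qquad (g_{ij})=G^{-1},\qquad \sqrt g=(\det G)^{-1/2},\qquad \Box=\partial_t-G^{ab}\partial_a\partial_b .
\]
Then $G\in C^\alpha$. We modify $G$ outside $B_6$ so that it becomes a uniformly elliptic $C^\alpha$ matrix on $\R^n\times J$. The fundamental solution $H(z,t;y,\tau)$ of $\Box$ is continuous and strictly positive for $\tau<t$, and
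\begin{equation}\label{eq:gauss}
|\partial_z^kH(z,t;y,\tau)|\le C(t-\tau)^{-\frac{n+k}2}e^{-c\frac{|z-y|^2}{t-\tau}},\qquad k=0,1,2,
\end{equation}
see \cite[Ch.~1, 2, 9]{Fri}.

In the chart, the points of $M$ move with velocity $b=(\partial_tu)\circ u_t^{-1}\in L^2$. So a time-independent function $\psi\in C^1(M)$, read in the chart, satisfies
\begin{equation}\label{eq:transport}
\partial_t\psi=-b\cdot\partial\psi .
\end{equation}
This is clear for smooth flows and passes to the limit.

\begin{lemma}\label{lem:classical}
Let $w$ be a solution as in Proposition \ref{prop:heat}, with source $F$. In a caloric chart, $w$ is of class $C^{2+\alpha}$ locally in $B_6\times(t_0,t_1]$, and $\Box w=F$. If $w(\cdot,t_0)$ is smooth, this holds up to $t_0$.
\end{lemma}
\begin{proof}
For smooth flows and data, $\Box w=F$ is the chain rule. Along a smooth approximation the matrices $G$ are bounded in $C^\alpha$, so the Schauder estimates for $\Box$ are uniform. Now pass to the limit.
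\end{proof}

Let $\mathcal W$ be the finite-dimensional space of solutions of the heat equation spanned by the $u^a$ and the $P_{\cdot,t_0}(u_0^au_0^b)$. At time $t_0$ its elements are, in the chart, the quadratic polynomials without constant term. By Lemma \ref{lem:classical} we may shorten $J$ so that
\begin{equation}\label{eq:jets}
\text{at each point of $B_5\times J$, the pair $(\partial w,\partial^2w)$, $w\in\mathcal W$, takes all values.}
\end{equation}
From now on $J'$ is a compact interval in $(t_0,t_1)$.

\subsection{The defect measure}
If $\partial G\in L^2$, the Christoffel symbols $\Gamma^i_{ab}$ of $g$ and the vector field $W^i=-G^{ab}\Gamma^i_{ab}$ are in $L^2$. For $\phi$ with $\partial\phi\in L^2$ we then define the distribution
\[
\Box\phi:=\partial_t\phi-\partial_a(G^{ab}\partial_b\phi)+\partial_aG^{ab}\,\partial_b\phi .
\]

\begin{theorem}\label{thm:defect}
For a super-Ricci flow, the following hold in every caloric chart on $B_5\times J'$.
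\begin{enumerate}
\item[(i)] For $p\in\R^n$, the function $G^{ij}p_ip_j$ is a uniform limit of classical subsolutions of $\Box$.
\item[(ii)] $\partial G,\partial\rho\in L^2$, and $b=W+\nabla f$.
\item[(iii)] The distributions $\cS^{ij}$ defined by
\begin{equation}\label{eq:defect}
\Box G^{ij}+2G^{ac}G^{bd}\Gamma^i_{ab}\Gamma^j_{cd}=-2\cS^{ij}
\end{equation}
form a positive semidefinite matrix of finite measures.
\end{enumerate}
\end{theorem}

For a smooth flow, Bochner's formula shows that $\cS^{ij}$ is the measure $\cS(\nabla u^i,\nabla u^j)\,dz\,dt$, with $\cS$ as in \eqref{eq:smooth}.

\begin{proof}
(i) Let $w\in\mathcal W$ and $\phi=|\nabla w|^2\in C^\alpha$. Put
\[
\phi^\eps_t=e^{-(t-t_0)/\eps}\max\phi+\frac1\eps\int_{t_0}^te^{-(t-\tau)/\eps}P_{t,\tau}\phi_\tau\,d\tau .
\]
By \eqref{eq:grad}, $\phi\le\phi^\eps\le\max\phi$. Since $P_{t,\tau}\phi_\tau\to\phi_t$ uniformly as $t-\tau\to0$, we have $\phi^\eps\to\phi$ locally uniformly for $t>t_0$. By Duhamel's formula and Lemma \ref{lem:classical}, $\phi^\eps$ is a classical solution of
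\[
\Box\phi^\eps=(\phi-\phi^\eps)/\eps\le0 .
\]
The case $w=p\cdot u$ is (i).

(ii) For $\zeta\in C_c^\infty(B_6)$ we get $\Box(\zeta\phi^\eps)^2\le-c\,\zeta^2|\partial\phi^\eps|^2+C$. Integrate this against $H(0,t_1;\cdot,\cdot)$, which is bounded below on compact subsets of $\{\tau<t_1\}$. It follows that $\partial\phi^\eps$ is bounded in $L^2_{loc}(B_6\times(t_0,t_1))$. In particular $\partial G\in L^2_{loc}$. By weak convergence, $\Box\phi\le0$ as a distribution for every $w\in\mathcal W$.

For almost every $t$, the equation $\partial_tu=\Delta_tu$ reads
\[
\int b^i\,\eta\,\rho\sqrt g\,dz=-\int G^{ia}\,\partial_a\eta\,\rho\sqrt g\,dz,\qquad\eta\in H^1_0(B_5).
\]
Take $\eta=\xi^jg_{ij}/\sqrt g$ with $\xi$ a test vector field,  and sum over $i$. This shows $\partial\rho\in L^2$. Then $b^i=(\rho\sqrt g)^{-1}\partial_a(\rho\sqrt g\,G^{ai})=W^i+G^{ia}\partial_af$.

(iii) The $\cS^{ij}$ are measures, by polarization of $\Box(G^{ij}p_ip_j)\le0$. Let $w\in\mathcal W$, and denote its partial derivatives by indices. Difference quotients and the $L^2$ estimate for $\Box$ show that $\partial_tw_c$ and $\partial^2w_c$ are in $L^2_{loc}$, with $\Box w_c=\partial_cG^{ab}w_{ab}$. So the product rule applies to $\phi=G^{ij}w_iw_j$. Using
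\[
2G^{ac}G^{bd}\Gamma^i_{cd}=G^{ij}\partial_jG^{ab}-G^{aj}\partial_jG^{bi}-G^{bj}\partial_jG^{ai},
\]
it gives
\[
0\le-\tfrac12\Box\phi=\cS^{ij}w_iw_j+\big|w_{ab}-\Gamma^c_{ab}w_c\big|_g^2 .
\]
The singular part of $\cS$ is non-negative, as we see by taking $w=p\cdot z$. For the absolutely continuous part, the inequality holds at almost every point for all $w\in\mathcal W$ simultaneously, because $\mathcal W$ is finite-dimensional. At such a point, \eqref{eq:jets} provides $w$ with any prescribed gradient and with $w_{ab}=\Gamma^c_{ab}w_c$.
\end{proof}

\subsection{Evolution of the volume}
Let $R$ be the scalar curvature of a smooth metric with inverse $G$. One integration by parts gives
\[
\cR(G,\psi):=\int\psi R\,\sqrt g\,dz=\int\big(\partial\psi\cdot Z+\psi\,Q\big)\,dz ,
\]
where $Z$ is linear and $Q$ is quadratic in $\partial G$, with coefficients depending smoothly on $G$. The right-hand side defines $\cR$ continuously for $G,\psi\in H^1\cap C^0$ with $\psi$ compactly supported, and
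\begin{equation}\label{eq:Rbound}
|\cR(G,\psi)|\le C\big(\|\partial\psi\|_2\|\partial G\|_2+\|\psi\|_\infty\|\partial G\|_2^2\big).
\end{equation}
Let $\mathsf S:=\sqrt g\,g_{ij}\cS^{ij}\ge0$.

\begin{lemma}\label{lem:volume}
Let $\psi\in H^1\cap C^0(M)$ be time-independent, with support in $B_4$ during $[t,t']\subset J'$. Then
\[
\int\psi\,dv_{t'}-\int\psi\,dv_t=\int_{B_5\times[t,t']}\psi\,d\mathsf S-\int_t^{t'}\Big(\cR(G_\tau,\psi)+\int\langle\nabla\psi,\nabla f_\tau\rangle\,dv_\tau\Big)d\tau .
\]
Moreover $\mathsf S$ gives no mass to the slices $\{\chi>0\}\times\{t\}$.
\end{lemma}
\begin{proof}
For a smooth metric, apply Bochner's formula to the coordinate functions, whose Laplacians are the $W^i$, and take the trace. This gives
\[
\tfrac12g_{ij}G^{ab}\partial_a\partial_bG^{ij}-g_{ij}G^{ac}G^{bd}\Gamma^i_{ab}\Gamma^j_{cd}=R+\Div_gW .
\]
In weak form the identity extends to $G\in H^1\cap C^0$ by approximation. Since $G$ is continuous, $\partial G\in L^2$ and $\Box G$ is a measure, mollification justifies the chain rule $\partial_t\sqrt g=-\frac12\sqrt g\,g_{ij}\partial_tG^{ij}$. So \eqref{eq:defect} yields
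\[
\partial_t\sqrt g=\mathsf S-(R+\Div_gW)\sqrt g .
\]
Combine this with \eqref{eq:transport} and $b=W+\nabla f$. For $\psi\in C^1$ we obtain the claimed formula in the sense of distributions in time. As $\int\psi\,dv_t$ is continuous, there is no mass on time slices and the formula holds for all $t,t'$. General $\psi$ follow by approximation.
\end{proof}

\section{The Gaussian double integral of a super-Ricci flow}

Throughout this section the flow is a super-Ricci flow. With sums running over the charts, put
\[
e(t):=1+\|\nabla\rho_t\|_{L^2(M)}+\sum\|\partial G_t\|_{L^2(B_5)},\qquad e\in L^2(J'),
\]
and define two finite measures on $J'$ by
\[
\sigma(E):=\sum\int_{B_5\times E}\chi\rho^2\,d\mathsf S,\qquad
\nu(E):=\sum\mathsf S(B_5\times E)+\int_Ee^2\,dt .
\]
For a smooth flow, $\sigma$ has density $\int\rho^2\,\tr\,\cS\,dv_t$. In general it has no atoms, by Lemma \ref{lem:volume}.

\begin{theorem}\label{thm:lower}
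(i) For almost every $t\in J'$,
\[
\KK_t\ge\frac{d\sigma}{dt}(t)+\int_M|\nabla\rho_t|^2\,dv_t .
\]
(ii) There is $\Theta\in L^1(J')$, $\Theta\ge1$, with the following property. For every interior point $t$ of $J'$ and every small $s>0$ there is $t'\in[t+\frac s2,t+s]$ such that
\[
\GA_0(t)-\GA_s(t)\ge\tfrac12\,\sigma([t,t'])-\int_t^{t'}\Theta\,d\tau .
\]
\end{theorem}

\subsection{A comparison metric}
Fix $\theta\in(0,\frac14]$, a time $t$, and $s>0$ small depending on $\theta$. Put
\[
r=\sqrt s,\qquad t''=t+s,\qquad t'\in[t+(1-2\theta)s,\;t+(1-\theta)s],\qquad\bar e=e(t'),
\]
where $t'$ is any time in this range with $\bar e<\infty$. Constants depend on $\theta$ only where indicated.

Take $\zeta\in C_c^\infty(B_5)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_4$, and let $\hat G=\zeta G+(1-\zeta)\Id$. For $\tau\in(t',t'']$ define
\[
V_\tau:=s^2\,\Id+\int_{\R^n}H(\cdot,\tau;y,t')\,\hat G_{t'}(y)\,dy .
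\]
Let $\tilde g$ be the $C^2$ metric on $\R^n$ with inverse $V_{t''}$, and let $\tilde d$ and $\tilde v$ be its distance and volume. We identify points of $M$ with points of $\R^n$ through $u_{t''}$. Finally, let
\[
\omega:=r\,\|\Ric_{\tilde g}\|_{L^2(B_2)} .
\]

\begin{lemma}\label{lem:comparison}
\begin{enumerate}
\item[(a)] $G_{t''}\le V_{t''}\le G_{t''}+Cr^\alpha\Id$ on $B_3$, and $|\partial^kV_{t''}|\le C_\theta\,r^{\alpha-k}$ for $k=1,2$.
\item[(b)] $\|\partial V_\tau\|_2\le C\bar e$ and $\omega\le C_\theta\bar e$. If $s\to0$ and $\partial G_{t'}\to\partial G_t$ in $L^2(B_5)$, then $\partial V_{t''}\to\partial G_t$ in $L^2(B_4)$ and $\omega\to0$.
\item[(c)] Let $\psi\in H^1\cap C^0(M)$ have support in $B_3$ during $[t',t'']$, with $|\psi|\le C$ and $\|\nabla\psi\|_2\le C\bar e$. Then
\[
\Big|\int\psi\,d\tilde v-\int\psi\,dv_{t'}\Big|\le C\bar e\int_{t'}^{t''}(\bar e+e)\,d\tau+Cs^2 .
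\]
\item[(d)] $\|V_{t''}-G_{t''}\|_{L^2(B_2)}^2\le Cr^\alpha\big(\nu([t,t''])+s\bar e^2\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Apply Theorem \ref{thm:defect}(i) and the maximum principle on $B_4\times[t',t'']$. The lateral boundary contributes at most $Ce^{-c/s}\le s^2$ on $B_3$, so $G\le V$ there. For the other bounds, \eqref{eq:gauss} and $\int H\,dy=1$ give, with $\delta^2=\tau-t'$ and $k=1,2$,
\begin{equation}\label{eq:Vder}
|\partial^kV_\tau(z)|\le C\delta^{-n-k}\int e^{-c|z-y|^2/\delta^2}\,|\hat G_{t'}(y)-\hat G_{t'}(z)|\,dy .
\end{equation}
For $k=0$ the same bound holds for $V_\tau-s^2\Id-\hat G_{t'}$. Now use $G\in C^\alpha$.

(b) By \eqref{eq:Vder}, $\|\partial V_\tau\|_2+\delta\|\partial^2V_\tau\|_2\le C\|\partial\hat G_{t'}\|_2$. Together with (a) and $|\Ric_{\tilde g}|\le C(|\partial^2V|+|\partial V|^2)$, this gives
\[
\omega\le Cr\|\partial^2V_{t''}\|_2+C_\theta r^\alpha\bar e\le C_\theta\bar e .
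\]
The bound for $V_\tau$ is linear in the initial value and uniform in $s$. So it suffices to check the convergence of $\partial V_{t''}$, and that $r\partial^2V_{t''}\to0$, for a fixed smooth initial value that is constant outside a compact set. This follows from \eqref{eq:gauss} after subtracting the first order Taylor polynomial, since affine functions solve $\Box w=0$.

(c) By \eqref{eq:transport} and $\Box V=0$, the $\tau$-derivative of $\int\psi\,(\det V_\tau)^{-1/2}dz$ equals
\[
-\int\Big(b\cdot\partial\psi+\tfrac12\psi\,(V^{-1})_{ij}\,G^{ab}\partial_a\partial_bV^{ij}\Big)(\det V)^{-1/2}dz .
\]
Integrate the second term by parts, and use (b) and $\|b_\tau\|_2\le Ce(\tau)$. The derivative is then bounded by $C\bar e(\bar e+e(\tau))$. As $\tau\searrow t'$ the integral tends to $\int\psi\,dv_{t'}+O(s^2)$.

(d) By (a), $|V_{t''}-G_{t''}|^2\le Cr^\alpha(1-d\tilde v/dv_{t''})$ on $B_3$. Let $\psi\ge0$ be a cut-off function as in (c) which equals $1$ on $B_2$ at time $t''$. By (c), Lemma \ref{lem:volume} and \eqref{eq:Rbound},
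\[
\int\psi\,(dv_{t''}-d\tilde v)\le C\big(\nu([t',t''])+s\bar e^2\big).\qedhere
\]
\end{proof}

\subsection{Averaging over the geodesic flow}
Let $\ell=r^{1-\alpha/4}$. On the tangent bundle of $(\R^n,\tilde g)$ consider the measure
\[
d\lambda=(12\pi s)^{-n/2}e^{-|\xi|^2/12s}\,\mathbf 1_{\{|\xi|\le\ell\}}\,d\xi\,d\tilde v(z).
\]
It is invariant under the geodesic flow and under $\xi\mapsto-\xi$. Each fibre has mass at most $1$ and second moment $(6s+O(s^4))\Id$. Write $c_q=\exp_z(q\xi)$ and $\delta F=F(c_1)-F(c_0)$. By invariance,
\begin{equation}\label{eq:deltaF}
\|\delta F\|_{L^2(\lambda)}\le2\|F\|_2,\qquad\|F(c_q)-F(c_{q'})\|_{L^2(\lambda)}\le Cr\|\nabla F\|_2 .
\end{equation}
Below, only geodesics meeting the support of $\chi$ occur, so all norms may be taken over $B_2$. Put
\[
\psi:=\chi\rho_{t'}^2,\qquad
\mathcal D:=\frac12\int\delta(\chi\rho_{t'})\,\delta\rho_{t'}\,d\lambda,\qquad
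\kappa:=s^{\frac12+\alpha}+\|V_{t''}-G_{t''}\|_{L^2(B_2)} .
\]

\begin{proposition}\label{prop:key}
In each chart,
\begin{align*}
\int\chi\,\big(\rho_t-\ga_s(t,\cdot)\big)\,dm_t\ \ge\ &\int\psi\,d\tilde v-\int\psi\,dv_t+s\,\cR(V_{t''},\psi)+\mathcal D\\
&-C\big(\kappa^2+\kappa r\bar e+s\omega^2+s\omega\bar e\big).
\end{align*}
\end{proposition}
\begin{proof}
Let $\phi=dm_t/d\tilde v$ and $y=d\tilde v/dv_t$. By \eqref{eq:holder},
\begin{equation}\label{eq:kappa}
\|y-1\|_2+\|\phi-\rho_{t'}\|_2\le C\kappa ,
\end{equation}
and $\phi$, $y$, $1/y$ are bounded.

\emph{Step 1: passing to $\tilde g$.} Pairs of points at $d_{t''}$-distance larger than $\ell$ contribute $O(s^2)$ to $\int\chi\,\ga_s\,dm_t$. For the other pairs $d_{t''}\ge\tilde d$, by Lemma \ref{lem:comparison}(a). Before the cut locus, the Jacobian of $\exp_z$ at $\xi$ is at most $e^{-X}$, where
\[
X:=\int_0^1q(1-q)\,\Ric_{\tilde g}(\dot c_q,\dot c_q)\,dq .
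\]
This is the integrated form of the Laplace comparison $\frac12\Delta\tilde d^2\le n-\frac1a\int_0^aq^2\Ric\,dq$ along a unit speed geodesic of length $a$, see \cite[\S4.2]{FHS}. By Lemma \ref{lem:comparison}(a), $|X|\le C_\theta r^{\alpha-2}\ell^2\le1$. Therefore
\begin{equation}\label{eq:step1}
\int\chi\,\ga_s\,dm_t\le\int(\chi\phi)(c_0)\,\phi(c_1)\,\big(1-X+X^2\big)\,d\lambda+O(s^2).
\end{equation}

\emph{Step 2: the curvature terms.} By invariance of $\lambda$, we have $\|\Ric_{\tilde g}(\dot c_q,\dot c_q)\|_{L^2(\lambda)}\le Cr\omega$. So the term with $X^2$ is at most $Cs\omega^2$. By \eqref{eq:deltaF} and \eqref{eq:kappa},
\[
\|(\chi\phi)(c_0)\,\phi(c_1)-\psi(c_q)\|_{L^2(\lambda)}\le C(r\bar e+\kappa).
\]
By invariance again, $\int\psi(c_q)\,\Ric_{\tilde g}(\dot c_q,\dot c_q)\,d\lambda=6s\,\cR(V_{t''},\psi)+O(s^2)$. Since $\int_0^1q(1-q)\,dq=\frac16$, we obtain
\[
\int(\chi\phi)(c_0)\,\phi(c_1)\,X\,d\lambda=s\,\cR(V_{t''},\psi)+O\big((r\bar e+\kappa)r\omega+s^2\big).
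\]

\emph{Step 3: the leading term.} Reversing geodesics preserves $\lambda$. Hence, by \eqref{eq:deltaF} and \eqref{eq:kappa},
\begin{align*}
\int(\chi\phi)(c_0)\,\phi(c_1)\,d\lambda&\le\int\chi\phi^2\,d\tilde v-\frac12\int\delta(\chi\phi)\,\delta\phi\,d\lambda\\
&\le\int\chi\phi^2\,d\tilde v-\mathcal D+C(\kappa r\bar e+\kappa^2).
\end{align*}
Finally, $1/y=1-(y-1)+O((y-1)^2)$ and $|\rho_t-\rho_{t'}|\le C\kappa$ give
\[
\int\chi\phi^2\,d\tilde v=\int\frac{\chi\rho_t^2}{y}\,dv_t=\int\chi\rho_t\,dm_t-\int\psi\,(d\tilde v-dv_t)+O(\kappa^2).
\]
Insert these estimates in \eqref{eq:step1}, and note that $s^2\le\kappa^2$ and $\kappa r\omega\le\kappa^2+s\omega^2$.
\end{proof}

\subsection{The lower bounds}
\begin{proof}[Proof of Theorem \ref{thm:lower}]
In Proposition \ref{prop:key}, split $\int\psi\,d\tilde v-\int\psi\,dv_t$ at the time $t'$. Use Lemma \ref{lem:volume} for the first part and Lemma \ref{lem:comparison}(c) for the second. Summing over the charts, we get
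\begin{align}
\GA_0(t)-\GA_s(t)\ \ge\ &(1-Cr)\,\sigma([t,t'])+\sum\Big(s\,\cR(V_{t''},\psi)-\int_t^{t'}\cR(G_\tau,\psi)\,d\tau\Big)\nonumber\\
&+\sum\mathcal D-\int_t^{t'}\!\!\int_M\langle\nabla\rho_{t'}^2,\nabla f_\tau\rangle\,dv_\tau\,d\tau-C\bar e\int_{t'}^{t''}(\bar e+e)\,d\tau\nonumber\\
&-C\sum\big(\kappa^2+\kappa r\bar e+s\omega^2+s\omega\bar e\big).\label{eq:master}
\end{align}
By Lemma \ref{lem:comparison}(d),
\begin{equation}\label{eq:kappa2}
\kappa^2\le Cs^{1+2\alpha}+Cr^\alpha\big(\nu([t,t''])+s\bar e^2\big).
\end{equation}

(i) For almost every $t$, the measures $\sigma$ and $\nu$ have finite derivatives at $t$, and $t$ is a Lebesgue point in the mean square sense of $\tau\mapsto\rho_\tau\in H^1(M)$ and of each map $\tau\mapsto\partial G_\tau\in L^2(B_5)$. Fix such a $t$, and fix $\theta$. We can choose $t'=t'(s)$ so that $\rho_{t'}\to\rho_t$ in $H^1$ and $\partial G_{t'}\to\partial G_t$ in $L^2$ as $s\to0$. Since $u_\tau\to u_t$ in $C^1$, the function $\psi$, read in the chart at any time $\tau\in[t,t'']$, converges to $\chi\rho_t^2$ in $H^1\cap C^0$.

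Now divide \eqref{eq:master} by $s$ and let $s\to0$.
\begin{itemize}
\item The last line tends to $0$, by \eqref{eq:kappa2} and Lemma \ref{lem:comparison}(b).
\item $\cR(V_{t''},\psi)$ and the mean of $\cR(G_\tau,\psi)$ over $[t,t']$ both converge to $\cR(G_t,\chi\rho_t^2)$. So the curvature terms cancel up to $C\theta e(t)^2$.
\item By \eqref{eq:deltaF}, the bilinear forms $\frac1{2s}\int\delta A\,\delta B\,d\lambda$ are uniformly bounded on $H^1$. On $C^1$ functions they converge to $3\int\langle\nabla A,\nabla B\rangle\,dv_t$, because $\ell\,|\partial V_{t''}|\to0$. Hence $\frac1s\sum\mathcal D\to3\int|\nabla\rho_t|^2dv_t$.
\item The mean over $[t,t']$ of $\int\langle\nabla\rho_{t'}^2,\nabla f_\tau\rangle\,dv_\tau$ tends to $2\int|\nabla\rho_t|^2dv_t$.
\item The integral over $[t',t'']$ contributes at most $C\theta e(t)^2$.
\end{itemize}
Thus
\[
\KK_t\ge(1-2\theta)\frac{d\sigma}{dt}(t)+\int|\nabla\rho_t|^2dv_t-C\theta e(t)^2 ,
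\]
and we let $\theta\to0$.

(ii) Take $\theta=\frac14$, let $\hat e$ be the mean of $e$ over $[t,t'']$, and let $D=\nu([t,t''])/s$. Choose $t'\in[t+\frac s2,t+\frac{3s}4]$ with $\bar e\le4\hat e$. By \eqref{eq:Rbound}, \eqref{eq:deltaF}, \eqref{eq:kappa2} and Lemma \ref{lem:comparison}(b), inequality \eqref{eq:master} implies
\[
\GA_0(t)-\GA_s(t)\ge\tfrac12\sigma([t,t'])-C\Big(\int_t^{t'}e^2\,d\tau+s\hat e^2+s^{1+\alpha/2}D\Big).
\]
Since $D\le\nu(J')/s$, we have $s^{\alpha/2}D\le\nu(J')^{\alpha/2}D^{1-\alpha/2}$. Let $\mathsf M$ be the uncentred maximal operator on $J'$. On $[t,t']$ we have $\hat e\le\mathsf Me$ and $D\le\mathsf M\nu$. So the claim holds with $\Theta$ a large multiple of
\[
(\mathsf Me)^2+(\mathsf M\nu)^{1-\alpha/2}.
\]
This function is integrable, because $\mathsf Me\in L^2$ and $\mathsf M\nu$ is in weak $L^1$.
\end{proof}

\section{Minimal super-Ricci flows}\label{sec:minimal}

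\begin{lemma}\label{lem:smooth}
Suppose a super-Ricci flow satisfies $\sigma=0$ and $\nabla\rho=0$ near every time. Then it satisfies (ii) of Theorem \ref{thm:main}.
\end{lemma}
\begin{proof}
In each chart $\cS^{ij}=0$ on $\{\chi>0\}$. There, $G\in C^\alpha$ is a weak solution of
\begin{equation}\label{eq:system}
\partial_tG-\partial_a(G^{ab}\partial_bG)=\mathcal Q(G,\partial G),
\end{equation}
with $\mathcal Q$ smooth in $G$ and quadratic in $\partial G$. Such solutions are smooth, cf.\ \cite{GS}. Indeed, on a parabolic cylinder of radius $a$, let $G^*$ solve the homogeneous equation with frozen coefficients and the same values on the parabolic boundary. By the maximum principle $|G-G^*|\le Ca^\alpha$. Testing with $G-G^*$ gives
\[
\iint|\partial(G-G^*)|^2\le Ca^\alpha\iint|\partial G|^2
\]
on this cylinder. Campanato's iteration shows that $\partial G$ is H\"older continuous, and the Schauder estimates then give smoothness.

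Since $\nabla f=0$, the field $b=W$ is smooth. The curves $t\mapsto u_t(x)$ are integral curves of $b$ for almost every $x$, and by continuity for every $x$. So $u_t\circ u_{t_*}^{-1}$ is smooth for $t$ near any given $t_*$. Hence $g$ is smooth in space and time in the \emph{fixed} chart $u_{t_*}$. By Bochner's formula, $\cS^{ij}=0$ now means $\partial_tg=-2\Ric$.

The sets $\{\chi>0\}$ cover $M$. Transition maps between the charts just obtained are $C^1$ isometries of smooth metrics, and therefore smooth \cite{CH}. For the same reason, the resulting smooth structure is determined by $g_t$. It is locally constant in $t$, hence constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i)$\Rightarrow$(ii). Let $t$ be any interior point of $J'$. Since $\KK_t\le0$, there are arbitrarily small $s$ with $\GA_0(t)-\GA_s(t)\le s$. By Theorem \ref{thm:lower}(ii), there are times $t'>t$ arbitrarily close to $t$ with
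\[
\sigma([t,t'])\le6\int_t^{t'}\Theta\,d\tau .
\]
So the continuous function $t\mapsto\sigma(J'\cap(-\infty,t])-6\int_{J'\cap(-\infty,t]}\Theta$ has non-positive lower right Dini derivative at every interior point. It is therefore non-increasing, and $\sigma$ is absolutely continuous. Theorem \ref{thm:lower}(i) now gives $\sigma=0$ and $\nabla\rho=0$. We conclude by Lemma \ref{lem:smooth}.

(ii)$\Rightarrow$(i). The functional $\KK_t$ does not depend on the smooth structure. Nor does the heat flow, by the uniqueness in Proposition \ref{prop:heat}. A spatially constant weight drops out of the heat equation and multiplies $\KK_t$ by $\rho_t^2$. So \eqref{eq:grad} follows from Bochner's formula, and $\KK_t=0$ follows from \eqref{eq:smooth}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unique}]
We use the following uniqueness result \cite[Thm.~1.1]{BG}. Let $\tilde g_t$ be a smooth Ricci flow on $M$, and let $\Phi_t$ be a smooth family of diffeomorphisms such that $\Phi_t\to\Phi$ and $(\Phi_t)_*\tilde g_t\to g_0$ uniformly as $t\searrow0$. Then the pair $(\tilde g,\Phi)$ is determined by $g_0$, up to pull-back by a fixed diffeomorphism.

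By Theorem \ref{thm:main}, each of the two flows has the form $\Phi_*\tilde g_t$, with $\tilde g$ a smooth Ricci flow on $M$ and $\Phi$ a $C^1$ diffeomorphism. Here we use that $C^1$-compatible smooth structures are diffeomorphic. Mollifying $\Phi$ gives a family $\Phi_t$ as above. So the two flows agree for small $t$, and by uniqueness of smooth Ricci flows they agree for all $t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stable}]
By Proposition \ref{prop:heat}, the limit is a super-Ricci flow, the caloric charts converge in $C^1$, and $G^j\to G$ uniformly with uniform $C^\alpha$ bounds. By \eqref{eq:smooth}, $\cS^j\to0$ in $L^1$ and $\nabla\rho^j\to0$ in $L^2$.

Take a cylinder on which the $G^j$ have small oscillation, a cut-off function $\zeta$ on it, and a value $\bar G$ of $G$ there. Testing \eqref{eq:defect} with $\zeta^2(G^j-\bar G)$ absorbs the quadratic terms and bounds $\partial G^j$ in $L^2_{loc}$. Testing the difference of two such equations with $\zeta^2(G^j-G^l)$ gives
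\[
\iint\zeta^2|\partial(G^j-G^l)|^2\le C\|G^j-G^l\|_\infty .
\]
So $\partial G^j\to\partial G$ strongly, and the limit has $\cS=0$. Lemma \ref{lem:smooth} applies.
\end{proof}

\section{Examples}\label{sec:examples}

The first example shows that Theorem \ref{thm:defect} is not a consequence of curvature bounds on the time slices.

\begin{example}
On the flat torus $(T^2,g_E)$ take $\phi_0\in C^{1,2\alpha}$ such that $\Delta\phi_0$ is not a measure. Let $\rho=1$ and
\[
g_t=e^{2\phi_t}g_E,\qquad\phi_t=e^{|t|\Delta}\phi_0+\Lambda\,\mathrm{sign}(t)\,|t|^{\frac12+\alpha}.
\]
We have $|\Delta e^{|t|\Delta}\phi_0|\le C|t|^{\alpha-1/2}$, so this is a H\"older flow. If $\Lambda$ is large and $t\ne0$ is small, then $\partial_t\phi\ge e^{-2\phi}\Delta\phi$, which is the super-Ricci flow inequality. By continuity, \eqref{eq:grad} holds across $t=0$. The curvature of $g_0$ is not a measure.
\end{example}

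The second example shows that null sets of times matter in both halves of Definition \ref{def:srf}.

\begin{example}\label{ex:cantor}
Let $c$ be the Cantor function on $(0,1)$. On the flat torus $(T^n,g_E)$ put $g_t^\pm=(2\pm c(t))g_E$ and $\rho=1$. Since $\log2/\log3>\frac12$, both are H\"older flows. Neither is a Ricci flow.

(i) The flow $g^+$ satisfies \eqref{eq:grad}, because its heat flow is a time change of the flat one and $c$ is non-decreasing. It has $\KK_t=0$ off the Cantor set. So minimality at almost every time is not enough.

(ii) The flow $g^-$ has $\KK_t\le0$ for every $t$, because
\[
\ga_s(t,x)=\Big(\frac{2-c(t)}{2-c(t+s)}\Big)^{n/2}+O(s^2)\ge1-O(s^2).
\]
Off the Cantor set it is locally static and flat, so the entropy is dynamically convex at almost every time. So this condition cannot replace \eqref{eq:grad} in Theorem \ref{thm:main}.
\end{example}

\appendix
\section{Proof of Proposition \ref{prop:heat}}\label{app:heat}

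In a chart the equation reads $\mu\,\partial_tu=\partial_i(a^{ij}\partial_ju)+\mu F$, with $\mu=\rho\sqrt g$ and $a=\mu g^{-1}$. Put $\beta=\frac12+\alpha$.

\paragraph{The H\"older estimate}
Let $[u]$ be the top order seminorm of $C^{1+\alpha}$. We claim that every solution in the stated class satisfies
\begin{equation}\label{eq:schauder}
[u]\le C\big(\|u\|_\infty+\|u_0\|_{C^{1,\alpha}}+\|F\|_\infty\big),
\end{equation}
with $C$ uniform over the subintervals of a compact interval. We argue by scaling, as in \cite{SimL}.

Otherwise there are flows with uniform constants and solutions $u_j$ with $[u_j]=1$, for which the bracket on the right tends to $0$. By interpolation, $\|du_j\|_\infty\to0$. Choose two points that realize a fixed fraction of $[u_j]$. Their parabolic distance $r_j$ tends to $0$. Subtract from $u_j$ its spatial Taylor polynomial of first order at the later point, and call the gradient of this polynomial $p_j$. Then rescale parabolically by $r_j$ about that point and divide by $r_j^{1+\alpha}$. The resulting functions $w_j$ have $[w_j]\le C$, vanish to first order at the origin, and solve
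\[
\mu_j\partial_tw_j=\Div(a_j\,dw_j)+\Div\big(r_j^{-\alpha}(a_j-a_j(0))\,p_j\big)+r_j^{1-\alpha}\mu_jF_j .
\]
The last two terms tend to $0$ as distributions. Moreover $\mu_j-\mu_j(0)\to0$ locally, both uniformly and in the $\beta$-H\"older seminorm in time. Since $\beta+\frac{1+\alpha}2>1$, Young's inequality for Stieltjes integrals \cite{You} gives $(\mu_j-\mu_j(0))\,\partial_tw_j\to0$ as distributions.

A subsequential limit $w$ therefore solves a heat equation with constant coefficients. It has $[w]<\infty$, vanishes to first order at the origin, and is not identically zero. Either $w$ is ancient, or its initial value is affine. In both cases $w$ is affine and independent of time, which is a contradiction. This proves \eqref{eq:schauder}.

For zero data, $\|u\|_\infty\le(t_1-t_0)^{(1+\alpha)/2}[u]$. So \eqref{eq:schauder} gives uniqueness on short intervals, and hence on all intervals.

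\paragraph{The time derivative}
Let the flow and the data be smooth, and put $N=\|\partial_tu\|_{L^2}$. By the maximum principle and \eqref{eq:schauder}, $du$ is bounded in terms of the data. We show that $N$ is bounded as well. This is a form of maximal regularity, cf.\ \cite{OS}.

Subtract the equations at the times $t+h$ and $t$, test with $w=u_{t+h}-u_t$, and integrate in $t$. Since $\|w\|_{L^2}\le hN$, we get
\[
\|dw\|_{L^2}^2\le C(N+1)hN+Ch^\beta\|dw\|_{L^2}.
\]
Hence $\Phi=du\otimes du$ satisfies $\int\|\Phi_{t+h}-\Phi_t\|_{L^1(M)}\,dt\le C(N+1)h^{1/2}$. Write $\Phi$ as a telescoping sum of its averages over dyadic time intervals of length $h_k$. This gives
\[
\Big|\iint\partial_ta\cdot\Phi\Big|\le C+C(N+1)\sum_kh_k^{\beta-1}h_k^{1/2}\le C(N+1),
\]
because $\beta>\frac12$. Testing the equation with $\partial_tu$ now yields $N^2\le C(N+1)$.

\paragraph{Existence and convergence}
Approximate the flow and the data by smooth ones, with uniform H\"older constants. The solutions are bounded in $C^{1+\alpha}$ and their time derivatives are bounded in $L^2$. So a subsequence converges to a solution with the same bounds. The same compactness argument, together with uniqueness, proves the last statement of the proposition. \qed

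\end{document}
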